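\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ch}{\mathrm{ch}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\Fr}{\mathsf{F}}
\newcommand*{\uH}{\underline{H}}
\newcommand*{\Cb}[2]{{}_{#1}\mathcal{C}_{#2}}
\newcommand*{\Sb}[2]{{}_{#1}\mathcal{S}_{#2}}
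\newcommand*{\Hb}[2]{{}_{#1}\mathcal{H}_{#2}}
\newcommand*{\chb}[2]{{}_{#1}\mathrm{ch}_{#2}}
\newcommand*{\Bb}[2]{{}_{#1}B_{#2}}
\newcommand*{\Hx}[1]{{}^{I}H^{J}_{#1}}

\title{Singular Soergel bimodules at torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Abe constructed singular Soergel bimodules for a realization of a Coxeter group, provided that the relevant finite parabolic subgroups act faithfully and that their torsion primes are invertible.
We remove both assumptions by categorifying the Hecke algebroid with Frobenius exact categories.
We determine exactly when these categories are split, and we prove that exact sequences cannot be avoided at torsion primes.
\end{abstract}
\maketitle

\section{Introduction}
Soergel bimodules~\cite{Soe} categorify the Hecke algebra of a Coxeter system.
Williamson~\cite{Wil} extended them to a $2$-category of singular Soergel bimodules, which categorifies the Hecke (or Schur) algebroid.
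Both theories start from a reflection faithful representation, and such a representation is often unavailable in positive characteristic.
In the regular case this difficulty was overcome by the diagrammatic category of Elias--Williamson~\cite{EW} and by the bimodule category of Abe~\cite{A21,AHom}.
Their geometric counterpart is the category of parity complexes~\cite{JMW}.

Abe generalized his category to the one-sided singular case in \cite{A23} and to the two-sided case in \cite{A24}.
These generalizations need hypotheses on the finite parabolic subgroups, the essential one being that their torsion primes are invertible.
Some progress has been made since then.
Fell~\cite{Fell} gave a diagrammatic one-sided category which needs only the surjectivity of the simple roots and coroots, and Hazi~\cite{Hazi} showed that in the regular case even this is unnecessary.
In the two-sided case, all results known to us retain the hypothesis on torsion primes.
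In this paper we determine what remains true without it.

Let $(W,S)$ be a Coxeter system and $\cH$ its Hecke algebra over $\Z[v,v^{-1}]$.
A subset $I\subset S$ is finitary if the group $W_I$ it generates is finite, and then $w_I$ is the longest element of $W_I$.
For finitary $I,J,L$, the Hecke algebroid consists of modules $\Hb{I}{J}\subset\cH$, with standard bases $\{\Hx{x}\mid x\in W_I\backslash W/W_J\}$, and of products $*_J\colon\Hb{I}{J}\times\Hb{J}{L}\to\Hb{I}{L}$.
Let $V$ be a realization with non-zero roots over a complete local Noetherian domain $\K$ (see subsection~\ref{subsec:notation}).
Let $R$ be its symmetric algebra and $\cS$ the regular Hecke category, with indecomposable objects $B(w)$.
We call $I$ \emph{Demazure surjective} if the Demazure operator $\partial_{w_I}$ takes the value $1$ on $R$.
This is the invertibility of the torsion primes in the sense of \cite{Dem}; compare \cite{EKLP}.
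It fails, for example, for $I$ of type $E_8$ in characteristic $2$, $3$ and $5$.

The main theorem of \cite{A24} assumes that the simple coroots are surjective, and that each of the subsets $I,J,L$ is Demazure surjective and generates a group acting faithfully on $V$.
It provides additive categories whose split Grothendieck groups are the $\Hb{I}{J}$, a convolution which induces $*_J$, and a classification of the indecomposable objects by double cosets.

\subsection{The category of singular Soergel bimodules}
We replace the invariant ring $R^{W_I}$ by the nil-Hecke ring $N_I$ of Kostant--Kumar~\cite{KK}.
We will see that $N_I$ is always an algebra in the monoidal category $\cS$.
Let $\Sb{I}{J}$ be the category of $(N_I,N_J)$-bimodules in $\cS$.
We call a short sequence in $\Sb{I}{J}$ \emph{exact} if it is split exact in $\cS$, and we write $K_0$ for the Grothendieck group with respect to these sequences.
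Our main theorem makes no assumption on the finitary subsets, and none on the coroots.

\begin{thm}\label{thm:main}
Let $I,J,L\subset S$ be finitary.
\begin{enumerate}
\item The category $\Sb{I}{J}$ is a Krull--Schmidt Frobenius exact category.
The tensor product over $N_J$ is a biexact functor $\Sb{I}{J}\times\Sb{J}{L}\to\Sb{I}{L}$.
These data form a weak $2$-category, and $\Sb{\emptyset}{\emptyset}=\cS$.
\item There are $\Z[v,v^{-1}]$-linear isomorphisms $\chb{I}{J}\colon K_0(\Sb{I}{J})\xrightarrow{\sim}\Hb{I}{J}$ such that
\[
\chb{I}{L}(M\otimes_{N_J}M')=\chb{I}{J}(M)*_J\chb{J}{L}(M').
\]
\item For each $x\in W_I\backslash W/W_J$ there is an indecomposable object whose character lies in
\begin{equation}\label{eq:triangular}
\Hx{x}+\sum_{y<x}\Z[v,v^{-1}]\,\Hx{y}.
\end{equation}
\end{enumerate}
\end{thm}

The next theorem says precisely when the additive form of the statement holds.
Let $x_-$ and $x_+$ be the shortest and the longest element of a double coset $x$, and put $I_x=I\cap x_-Jx_-^{-1}$.

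\begin{thm}\label{thm:split}
For finitary $I,J\subset S$ the following are equivalent.
\begin{enumerate}
\item[(a)] The subset $I_x$ is Demazure surjective for every $x\in W_I\backslash W/W_J$.
\item[(b)] Every exact sequence in $\Sb{I}{J}$ splits.
\item[(c)] The character is an isomorphism from the split Grothendieck group $[\Sb{I}{J}]$ to $\Hb{I}{J}$.
\item[(d)] There are indecomposable objects $\Bb{I}{J}(x)$ with characters in \eqref{eq:triangular} such that every indecomposable object is isomorphic to a shift of one of them.
\end{enumerate}
In this case $\Bb{I}{J}(x)\simeq B(x_+)(\ell(w_J))$ in $\cS$.
The conditions hold as soon as one of $I$ and $J$ is Demazure surjective.
\end{thm}

Under the hypotheses of \cite{A24} we recover the categories defined there (Proposition~\ref{prop:comparison}).
We also show that the faithfulness hypothesis follows from Demazure surjectivity (Lemma~\ref{lem:lattices}); in rank two this was observed in \cite[\S5]{EWloc}.

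\subsection{Obstructions at torsion primes}
One may hope that some other construction gives an additive categorification without any hypothesis.
This is impossible.
In the following theorem $\uH_I$ denotes the Kazhdan--Lusztig basis element of $w_I$.

\begin{thm}\label{thm:nogo}
Let $I$ be finitary.
Consider a weak $2$-category with objects $\emptyset$ and $I$ whose morphism categories are Krull--Schmidt additive categories with a grading shift, the composition being additive and compatible with shifts.
Assume the following.
\begin{enumerate}
\item The endomorphism category of $\emptyset$ is $\cS$, as a monoidal category with a shift.
\item The split Grothendieck groups are identified $\Z[v,v^{-1}]$-linearly with the modules $\Hb{I_1}{I_2}$ for $I_1,I_2\in\{\emptyset,I\}$. The identification for $\cS$ is the usual character, and the composition induces the products $*$.
\item In both $\Hb{\emptyset}{I}$ and $\Hb{I}{\emptyset}$, the element $\uH_I$ is the class of a $1$-morphism.
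\end{enumerate}
Then $I$ is Demazure surjective.
\end{thm}

Condition (3) is just the case $x=W_I$ of \eqref{eq:triangular}.
Together with Theorems~\ref{thm:main} and~\ref{thm:split}, this shows that an additive categorification as in \cite[Theorem~1.1]{A24} exists for a given family of finitary subsets containing $\emptyset$ if and only if all of them are Demazure surjective.

A weaker hope is that each $B(x_+)$ underlies an object of $\Sb{I}{J}$, so that the $p$-canonical basis of $\Hb{I}{J}$ consists of characters of objects.
This is false as well.

\begin{thm}\label{thm:example}
There are a simply-laced Coxeter system of rank $8$, a realization over $\FF_2$ coming from a Kac--Moody root datum, a finitary subset $I$ and $x\in W_I\backslash W/W_I$ with the following property.
The object $B(x_+)$ has a left $N_I$-module structure and a right $N_I$-module structure in $\cS$, but no $(N_I,N_I)$-bimodule structure.
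\end{thm}

Our starting point is Abe's description of his category by actions of $W_I\times W_J$ \cite[Theorem~2.56]{A24}.
In characteristic zero it is known that singular Soergel bimodules can be viewed as bimodules over algebra objects \cite{MMMT}, and that descent to invariant rings can be expressed by nil-Hecke actions (see for instance \cite{Lon}).
Nil-Hecke modules at torsion primes have been used to study motives of flag varieties~\cite{NPSZ}.
The main step here is to filter each object of $\Sb{I}{J}$ by bimodules induced from $N_{I_x}$-modules.
We do not classify the indecomposable objects when (a) fails, and we do not extend the comparison with parity complexes in \cite[Theorem~1.2]{A24}.

\section{Singular Soergel bimodules}
\subsection{Notation}\label{subsec:notation}
Let $(W,S)$ be a Coxeter system with $S$ finite, and $\K$ a complete local Noetherian integral domain.
A realization is a free $\K$-module $V$ of finite rank with elements $\alpha_s\in V\setminus\{0\}$ and $\alpha_s^\vee\in\Hom_\K(V,\K)$ such that $\langle\alpha_s^\vee,\alpha_s\rangle=2$.
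As in \cite{A24}, we require the vanishing of the two-colored quantum binomial coefficients \cite[Assumption~1.1]{AHom}.
This is a condition on the matrix $(\langle\alpha_s^\vee,\alpha_t\rangle)$, and it holds for Kac--Moody root data.
It implies that $s(\lambda)=\lambda-\langle\alpha_s^\vee,\lambda\rangle\alpha_s$ defines an action of $W$ \cite[Proposition~1.4]{Hazi}.

We do not require $\alpha_s^\vee$ to be surjective.
It becomes surjective on the realization
\[
\widetilde V=V\oplus\bigoplus_{s\in S}\K\delta_s,
\]
where $\langle\alpha_s^\vee,\delta_t\rangle$ is $1$ if $s=t$ and $0$ otherwise.
For a reflection $t=wsw^{-1}$ put $\alpha_t=w(\alpha_s)$.
This is well defined up to $\K^\times$, by \cite[Lemma~2.1]{A21} applied to $\widetilde V$.
Let $R$ be the symmetric algebra of $V$, graded by $\deg V=2$, and let $Q$ be obtained from $R$ by inverting all $\alpha_t$.
Our shift convention is $M(k)^i=M^{i+k}$.
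A graded free $R$-module is a finite sum $\bigoplus_iR(k_i)$, and its graded rank $\grk$ is $\sum_iv^{k_i}$.

A subset of $W$ is \emph{closed} if it is downward closed for the Bruhat order.
We write $\ell_I=\ell(w_I)$.
Fix finitary $I,J$.
We use the following standard facts on double cosets; see \cite[\S2]{Wil}.
They are ordered by $y\le x\iff y_-\le x_-$.
The projection $W\to W_I\backslash W/W_J$ preserves the order, and $\{w\mid w\le x_+\}$ is the union of the cosets $y\le x$.
We have $W_I\cap x_-W_Jx_-^{-1}=W_{I_x}$.
Let $D_x$ be the set of minimal representatives of $W_I/W_{I_x}$.
Each element of $x$ is uniquely of the form $ux_-w$ with $u\in D_x$ and $w\in W_J$, and its length is $\ell(u)+\ell(x_-)+\ell(w)$.
A finite closed union of double cosets will be called \emph{admissible}.

The Hecke algebra $\cH$ has the standard basis $\{H_w\}$, with $(H_s-v^{-1})(H_s+v)=0$.
Put
\[
\uH_I=\sum_{w\in W_I}v^{\ell_I-\ell(w)}H_w,\qquad
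\pi_I=\sum_{w\in W_I}v^{\ell_I-2\ell(w)},\qquad
\Hx{x}=\sum_{w\in x}v^{\ell(x_+)-\ell(w)}H_w.
\]
The elements $\Hx{x}$ form a basis of $\Hb{I}{J}=\uH_I\cH\cap\cH\uH_J$.
For $h\in\Hb{I}{J}$ we have $\uH_Ih=\pi_Ih$ and $h\uH_J=\pi_Jh$.
The product is $h*_Jh'=\pi_J^{-1}hh'$.

\subsection{Nil-Hecke rings}
In the skew group ring $\bigoplus_{w\in W}Qw$ put $\partial_s=\alpha_s^{-1}(1-s)$.
Then $\partial_s^2=0$, $s=1-\alpha_s\partial_s$, and
\begin{equation}\label{eq:leibniz}
\partial_s\lambda=s(\lambda)\partial_s+\langle\alpha_s^\vee,\lambda\rangle\qquad(\lambda\in V).
\end{equation}
The $\partial_s$ satisfy the braid relations up to $\K^\times$.
This is shown in the proof of \cite[Lemma~2.7]{A24}, which compares the coefficients of each $w\in W$ and so applies to the skew group ring.
Define $\partial_w$ using a fixed reduced expression of $w$.
Then $\partial_u\partial_w\in\K^\times\partial_{uw}$ if $\ell(uw)=\ell(u)+\ell(w)$, and $\partial_u\partial_w=0$ otherwise.
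Moreover $\partial_w\in Q^\times w+\sum_{y<w}Qy$.

For finitary $I$, let $N_I$ be the graded subring generated by $R$ and the $\partial_s$ with $s\in I$.
It contains $W_I$, and
\[
N_I=\bigoplus_{w\in W_I}R\partial_w=\bigoplus_{w\in W_I}\partial_wR,\qquad
Q_I:=Q\otimes_RN_I=\bigoplus_{w\in W_I}Qw.
\]
The anti-involution which fixes $Q$ and sends $w$ to $\sgn(w)w^{-1}$ fixes each $\partial_s$.
It allows us to exchange left and right.
The natural action of $N_I$ on $R$ identifies $R$ with $N_I/\sum_{s\in I}N_I\partial_s$.
An \emph{$N_I$-lattice} is a graded left $N_I$-module which is graded free over $R$.

\begin{lem}\label{lem:lattices}
Let $I$ be finitary.
\begin{enumerate}
\item Every $N_I$-lattice has a finite filtration whose successive quotients are shifts of $R$.
\item The subset $I$ is Demazure surjective if and only if $R$ is a projective $N_I$-module.
\item Assume that $I$ is Demazure surjective.
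Then every $N_I$-lattice is a direct sum of shifts of $R$, and $W_I$ acts faithfully on $V$.
Moreover, every subset of $S$ which is conjugate to a subset of $I$ is Demazure surjective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take an element $m$ of lowest degree in a homogeneous $R$-basis.
It is killed by all $\partial_s$.
Hence $Rm$ is a submodule isomorphic to a shift of $R$, and the quotient is a lattice.

(2) A section of $N_I\to R$ is given by an element $n\in N_I$ with $n(1)=1$ and $\partial_sn=0$ for all $s\in I$.
The latter condition says that $n=\partial_{w_I}p$ for some $p\in R$, and then the former says that $\partial_{w_I}(p)=1$.

(3) The first claim follows from (1) and (2).
Applying it to the lattice $N_I$, we see that $R$ is a faithful $N_I$-module.
Thus $w-1$ acts non-trivially for $1\ne w\in W_I$.
The last claim holds because $\partial_{w_I}\in\partial_{w_K}N_I$ for $K\subset I$, and $w\partial_sw^{-1}\in\K^\times\partial_{wsw^{-1}}$ whenever $wsw^{-1}\in S$.
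\end{proof}

\subsection{Soergel bimodules}
An object of $\cC$ is a graded $R$-bimodule $M$ which embeds in $M_Q=Q\otimes_RM$, together with a finite decomposition $M_Q=\bigoplus_{w\in W}M_Q^w$ into graded $Q$-submodules such that $mf=w(f)m$ for $m\in M_Q^w$ and $f\in R$.
Morphisms are the bimodule maps of degree zero which respect the decompositions.
Note that right linearity follows from left linearity for such maps.
We write $\Hom^\bullet$ for morphisms of all degrees.

Let $m_w$ be the $w$-component of $m\in M_Q$.
The support of $M$ is $\{w\mid M_Q^w\ne0\}$.
For $A\subset W$, let $M_A$ be the intersection of $M$ with $\bigoplus_{w\in A}M_Q^w$, and let $M^A$ be the projection of $M$ to this sum.
We use the evident abbreviations $M_w$, $M^w$, $M_{\le w}$ and $M_{<w}$.
The object $R_w$ is the left module $R$ with support $\{w\}$.
The tensor product $M\otimes M'=M\otimes_RM'$ has components $\bigoplus_{yy'=w}M_Q^y\otimes_Q(M')_Q^{y'}$.
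We only use it when one factor is free on both sides.

The ring $N_I$ is an algebra in $\cC$, with components $Qw$.
Let $\cS\subset\cC$ be the smallest full subcategory which contains $R$ and $N_s=N_{\{s\}}$ for $s\in S$, and is closed under sums, summands, shifts and tensor products.
Its objects are graded free on both sides.
If $\alpha_s^\vee$ is surjective, then $f\otimes g\mapsto f\partial_sg$ is an isomorphism $R\otimes_{R^s}R(2)\simeq N_s$ by \eqref{eq:leibniz}.
So if all simple coroots are surjective, $\cS$ is the category of \cite{A21}.
We collect what we need from Abe's theory, and check that it does not depend on this surjectivity.

\begin{prop}\label{prop:regular}
Let $B,M\in\cS$ and let $A'\subset A\subset W$ be closed.
\begin{enumerate}
\item The category $\cS$ is Krull--Schmidt, each $M^w$ is graded free, and
\[
\ch(M)=\sum_{w}v^{-\ell(w)}\grk(M^w)H_w
\]
defines an algebra isomorphism $[\cS]\simeq\cH$.
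\item For $w\in W$ there is an indecomposable $B(w)\in\cS$ with support $\{y\mid y\le w\}$ and $B(w)^w\simeq R_w(\ell(w))$.
Every indecomposable object is isomorphic to a shift of some $B(w)$.
\item The map $\Hom_\cC(B,M_A)\to\Hom_\cC(B,M_A/M_{A'})$ is surjective.
\item If $A\setminus A'=\{w\}$, then $M_A/M_{A'}$ is graded free.
As a submodule of $M_Q^w$ it is equal to $M[w]:=M_{\le w}/M_{<w}$.
\item If $A\setminus A'=\{w,tw\}$ for a reflection $t$, then $Y=M_A/M_{A'}$ satisfies $\alpha_tY^w\subset Y_w$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume first that the simple coroots are surjective.
Then (1) and (2) are the categorification theorem of \cite[\S4]{A21}, which applies by \cite{AHom}.
To see that the support of $B(w)$ is the whole interval, take a reduced expression $w=s_1\cdots s_l$.
The element $\partial_{s_1}\otimes\dots\otimes\partial_{s_l}$ spans the lowest degree of $N_{s_1}\otimes\dots\otimes N_{s_l}$, so it lies in a single indecomposable summand.
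It has a non-zero component at every $y\le w$, so this summand is a shift of $B(w)$ and has the required support.

Part (3) and the freeness in (4) are the regular cases of \cite[Propositions~2.37 and~2.39]{A24}.
Every homogeneous element of $M_A/M_{A'}$ in (4) is in the image of a morphism $B(w)(k)\to M_A/M_{A'}$ for some $k$.
By (3) this lifts to $M_A$, and the lift has image in $M_{\le w}$.
This proves (4).
For (5), choose $\lambda\in V$ with $w(\lambda)-tw(\lambda)=\alpha_t$.
Then $\alpha_tm_w=m\lambda-tw(\lambda)m\in Y$ for $m\in Y$.

In general, let $\widetilde R=R[\delta_s\mid s\in S]$ be the symmetric algebra of $\widetilde V$.
Then $M\mapsto\widetilde M=\widetilde R\otimes_RM$ is a monoidal functor from $\cS$ to the corresponding category for $\widetilde V$, and it preserves the generators $N_s$.
Since $\widetilde R$ is free over $R$, this base change commutes with $M_A$, $M^A$ and $\Hom^\bullet$.
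It also reflects surjectivity, inclusions and graded freeness.
Hence (3), (4), (5) and the freeness of $M^w$ descend, and $\ch(M)=\ch(\widetilde M)$.
Setting all $\delta_s$ to zero, we see that $\widetilde M\simeq\widetilde M'$ implies $M\simeq M'$, and we get a surjection $\End(\widetilde M)\to\End(M)$.
Its kernel is nilpotent because the grading of $\End^\bullet(M)$ is bounded below.
Both categories are Krull--Schmidt, as they are idempotent complete and their morphism spaces are finite over $\K$.
So base change induces a bijection on isomorphism classes of indecomposable objects, and (1) and (2) follow.
\end{proof}

Since $\partial_s\partial_{w_I}=0$ for $s\in I$, we have $w\partial_{w_I}=\partial_{w_I}$ for $w\in W_I$.
By triangularity $(N_I)^{w_I}$ is generated by the $w_I$-component of $\partial_{w_I}$.
Translating by $W_I$, we see that for every $w\in W_I$ the module $(N_I)^w$ is free of rank one, generated by the $w$-component of $\partial_{w_I}$.
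In particular the projection to $(N_I)^1$ gives a morphism
\[
\tau\colon N_I\to R(2\ell_I),\qquad \tau(\partial_{w_I})=1.
\]

\begin{prop}\label{prop:NI}
We have $N_I\in\cS$ and $\ch(N_I)=v^{\ell_I}\uH_I$.
The algebra $\End_\cC^\bullet(N_I)$ is zero in negative degrees and is $\K$ in degree zero.
\end{prop}
\begin{proof}
The components of $N_I$ have rank one and those of $\partial_{w_I}$ are non-zero.
So an endomorphism is determined by its value on $\partial_{w_I}$.
This element spans the lowest degree of $N_I$, which gives the last claim.
The character follows from the description of $(N_I)^w$.

For $s\in I$ define $c_s\colon N_I\to N_s\otimes N_I(-2)$ by
\[
c_s(n)=\partial_s\otimes sn+1\otimes\partial_sn=\alpha_s^{-1}(1\otimes n-s\otimes sn).
\]
The second expression shows that it is a morphism in $\cC$.
It sends $\partial_{w_I}$ to $\partial_s\otimes\partial_{w_I}$.
Let $w_I=s_1\cdots s_l$ be the fixed reduced expression.
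Applying $c_{s_1},\dots,c_{s_l}$ and then $\tau$, each time to the last factor, we get a morphism $N_I\to N_{s_1}\otimes\dots\otimes N_{s_l}$ which sends $\partial_{w_I}$ to $\partial_{s_1}\otimes\dots\otimes\partial_{s_l}$.
Its composition with the multiplication map to $N_I$ fixes $\partial_{w_I}$, so it is the identity.
Hence $N_I\in\cS$.
\end{proof}

\subsection{A category}
From now on $I,J$ are arbitrary finitary subsets.

\begin{defn}
Let $\Cb{I}{J}$ be the category of $(N_I,N_J)$-bimodules in $\cC$.
Explicitly, an object is $X\in\cC$ with a graded $(Q_I,Q_J)$-bimodule structure on $X_Q$, extending its $Q$-bimodule structure, such that $N_IXN_J\subset X$ and $uX_Q^yw=X_Q^{uyw}$ for $u\in W_I$, $y\in W$, $w\in W_J$.
Let $\Sb{I}{J}$ be the full subcategory of objects which lie in $\cS$.
A short sequence in $\Sb{I}{J}$ is \emph{exact} if it is split exact in $\cS$.
\end{defn}

For $Y\in\cC$ put $\Fr(Y)=N_I\otimes Y\otimes N_J\in\Cb{I}{J}$.

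\begin{lem}\label{lem:adjoint}
For $X\in\Cb{I}{J}$ and $Y\in\cC$ there are natural isomorphisms
\[
\Hom_{\Cb{I}{J}}(\Fr(Y),X)\simeq\Hom_\cC(Y,X),\qquad
\Hom_{\Cb{I}{J}}(X,\Fr(Y))\simeq\Hom_\cC(X,Y(2\ell_I+2\ell_J)).
\]
The second one is composition with $\tau\otimes\id\otimes\tau$.
\end{lem}
\begin{proof}
The first is clear.
For the second we treat one side at a time, so by symmetry we may take $J=\emptyset$.
For $u,w\in W_I$, the element $\tau(\partial_{w_Iu^{-1}}\partial_w)$ is a unit if $u=w$, and is zero if $u\ne w$ and $\ell(w)\ge\ell(u)$.
So this matrix is invertible over $R$.
Therefore $n\otimes y\mapsto(n'\mapsto\tau(n'n)y)$ identifies $N_I\otimes Y$, up to shift, with the coinduced module $\Hom_R(N_I,Y)$.
It follows that each left $R$-linear map $\psi\colon X\to Y(2\ell_I)$ is $(\tau\otimes\id)\circ\varphi$ for a unique $N_I$-linear map $\varphi$.
Over $Q$ we have $\varphi(m)=\sum_{w\in W_I}wq\otimes\psi(w^{-1}m)$, where $q$ is the coefficient of $1$ in $\partial_{w_I}$.
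Hence $\varphi$ respects the decompositions if and only if $\psi$ does.
\end{proof}

\begin{prop}\label{prop:frobenius}
The category $\Sb{I}{J}$ is a Krull--Schmidt Frobenius exact category.
Its projective objects are the direct summands of the $\Fr(B)$ with $B\in\cS$.
\end{prop}
\begin{proof}
Since $\cS$ is closed under summands, the kernel of a morphism which is a split epimorphism in $\cS$ lies in $\Sb{I}{J}$, and dually.
This gives the exact structure and idempotent completeness.
The morphism spaces are finite over $\K$, so the category is Krull--Schmidt.
By Proposition~\ref{prop:NI} and Lemma~\ref{lem:adjoint}, $\Fr(B)$ is a projective and injective object.
For $M\in\Sb{I}{J}$, the adjunction maps $\Fr(M)\to M$ and $M\to\Fr(M)(-2\ell_I-2\ell_J)$ split in $\cS$.
So there are enough projectives and injectives, and the two classes coincide.
\end{proof}

\subsection{Filtrations}
In this subsection we fix a double coset $x$ and write $z=x_-$ and $K=I_x$.
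For $X\in\Cb{I}{J}$, the group $W_K$ acts semilinearly on $X_Q^z$ by
\[
a\diamond m=am(z^{-1}a^{-1}z).
\]
This makes $X_Q^z$ a $Q_K$-module.
For $y=uzw$ with $u\in D_x$ and $w\in W_J$, define
\[
\theta_y\colon X_Q^z\to X_Q^y,\qquad\theta_y(m)=(\partial_um\partial_w)_y.
\]
Since lengths add in $uzw$, only the leading terms of $\partial_u$ and $\partial_w$ contribute to $\theta_y$.
Thus $\theta_y$ is a semilinear bijection, and all other components of $\partial_um\partial_w$ are at elements smaller than $y$.

\begin{lem}\label{lem:generated}
The subspace $X_z$ is an $N_K$-submodule of $X_Q^z$.
Let $U\subset X_z$ be a graded $N_K$-submodule and $Y=N_IUN_J$.
Then for every closed $E\subset W$ we have
\[
Y_E=\bigoplus_{u\in D_x,\ w\in W_J,\ uzw\in E}\partial_uU\partial_w.
\]
In particular, $Y_z=U$, and $Y_E/Y_{E\setminus\{y\}}=\theta_y(U)$ if $y\in x$ is maximal in $E$.
\end{lem}
\begin{proof}
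Let $s\in K$ and $s'=z^{-1}sz\in J$, and write $z(\alpha_{s'})=c\alpha_s$ with $c\in\K^\times$.
For $m\in X_Q^z$ we have $c(s\diamond m)\partial_{s'}=\alpha_s^{-1}(s\diamond m-sm)$.
Hence
\[
\partial_sm=\partial_s\diamond m+c(s\diamond m)\partial_{s'}.
\]
This shows that $\partial_s\diamond X_z\subset X_z$.
It also shows that $UN_J=\sum_wU\partial_w$ is stable under left multiplication by $N_K$.
As $N_I=\sum_{u\in D_x}\partial_uN_K$, we get $Y=\sum_{u,w}\partial_uU\partial_w$.
Consider a sum $\sum\partial_um_{u,w}\partial_w$, and let $y=uzw$ be maximal with $m_{u,w}\ne0$.
Then the $y$-component of the sum is $\theta_y(m_{u,w})\ne0$.
The remaining claims follow.
\end{proof}

Now let $U$ be any $N_K$-lattice.
Make $U_Q$ a bimodule by $mf=z(f)m$, and induce it from $W_K$, the stabilizer of $z$, to $W_I\times W_J$.
We get a $(Q_I,Q_J)$-bimodule $\bigoplus_{u\in D_x,w\in W_J}uU_Qw$.
Inside it we define
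\[
\nabla_x(U)=N_IUN_J\in\Cb{I}{J}.
\]
By Lemma~\ref{lem:generated}, the functor $\nabla_x$ is exact.
Moreover, if the module $U$ of that lemma is a lattice, then $Y\simeq\nabla_x(U)$, because $Y_Q$ is induced from $U_Q$.

\begin{prop}\label{prop:flag}
Let $M\in\Sb{I}{J}$.
Then $U_x(M):=M[z]$ is an $N_K$-lattice.
If $A'\subset A$ are admissible and $A\setminus A'=x$, then $M_A/M_{A'}\simeq\nabla_x(U_x(M))$.
\end{prop}
\begin{proof}
Put $X=M_A/M_{A'}\in\Cb{I}{J}$.
Let $E$ be closed with $A'\subset E\subset A$, and let $y\in x$ be maximal in $E$.
Then $X_E/X_{E\setminus\{y\}}=M[y]$ by Proposition~\ref{prop:regular}(4).
In particular $U=M[z]=X_z$ is a lattice.
We have $N_IUN_J\subset X$.
By Lemma~\ref{lem:generated}, equality will follow once we know that $M[y]\subset\theta_y(U)$ for all $y\in x$.
We prove this by induction on $\ell(y)$.

Let $y=uzw\ne z$.
If $u\ne1$, choose $s\in I$ with $su<u$.
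Then $su\in D_x$ and $sy<y$.
The sets $E=\{y'\mid y'\le y\}$ and $E'=E\setminus\{y,sy\}$ are closed and stable under left multiplication by $s$.
So $s$ acts on $Y=M_E/M_{E'}$, and $sM[y]=sY^y=Y^{sy}$.
By Proposition~\ref{prop:regular}(4) and~(5), we have $\alpha_sY^{sy}\subset Y_{sy}=M[sy]$.
Therefore
\[
M[y]\subset\alpha_s^{-1}sM[sy]\subset\alpha_s^{-1}s\,\theta_{sy}(U)=\theta_y(U).
\]
If $u=1$, choose $s\in J$ with $ws<w$.
The same argument on the right, with the reflection $ysy^{-1}$, gives $M[y]\subset M[ys]\alpha_s^{-1}s\subset\theta_y(U)$.
\end{proof}

\begin{lem}\label{lem:free}
We have $\Fr(R_z)\simeq\nabla_x(N_K)$.
The object $\Fr(B(z))$ is supported on the cosets $y\le x$, and $U_x(\Fr(B(z)))\simeq N_K(\ell(z))$.
\end{lem}
\begin{proof}
The bimodule $\Fr(R_z)$ is generated by $m=1\otimes1\otimes1\in\Fr(R_z)_z$.
The elements $a\diamond m$ for $a\in W_K$ are linearly independent over $Q$.
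So $N_K\diamond m\simeq N_K$, and the first claim follows.
For the rest, apply $\Fr$ to $0\to B(z)_{<z}\to B(z)\to R_z(\ell(z))\to0$.
The result is again exact, and $\Fr(B(z)_{<z})$ is supported on the cosets $y<x$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $U\to U'$ be a surjection of $N_K$-lattices and $B\in\cS$.
Then the induced map $\Hom_\cC(B,\nabla_x(U))\to\Hom_\cC(B,\nabla_x(U'))$ is surjective.
\end{lem}
\begin{proof}
We may replace $U$ by a graded free $N_K$-module mapping onto it.
Then $\nabla_x(U)=M/M_{A'}$ by Lemma~\ref{lem:free}, where $M$ is a sum of shifts of $\Fr(B(z))$ and $A'$ is the union of the cosets smaller than $x$.
Let $\varphi\colon B\to\nabla_x(U')$ have image in $\nabla_x(U')_E$, where $E$ is closed and $A'\subset E\subset A'\cup x$.
We lift $\varphi$ by induction on $\#(E\setminus A')$.
If $E=A'$ then $\varphi=0$.
Otherwise let $y$ be maximal in $E\setminus A'$.
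The $y$-component of $\varphi$ is a map $B^y\to\theta_y(U')$.
Since $B^y$ is graded free, it lifts to $\theta_y(U)=M_E/M_{E\setminus\{y\}}$.
By Proposition~\ref{prop:regular}(3), this lift comes from a morphism $B\to M_E$.
Subtracting its image from $\varphi$, we can replace $E$ by $E\setminus\{y\}$.
\end{proof}

\subsection{Convolution}
To define the convolution we need the following splitting result.

\begin{prop}\label{prop:splitting}
If $I_x$ is Demazure surjective for every double coset $x$, then every exact sequence in $\Sb{I}{J}$ splits.
This holds in particular if $I$ or $J$ is Demazure surjective, for instance if one of them is empty.
\end{prop}
\begin{proof}
The last sentence follows from Lemma~\ref{lem:lattices}(3).
Let $M\in\Sb{I}{J}$ and consider the exact sequence $0\to\Omega\to\Fr(M)\to M\to0$.
We show, by induction on an admissible set $A$, that every morphism $\varphi\colon\Omega\to\Omega_A$ extends to $\Fr(M)$.
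For large $A$ and $\varphi=\id$, this proves that $M$ is projective.

Let $x$ be a maximal coset in $A$ and put $A'=A\setminus x$.
Then $\Omega_A/\Omega_{A'}\simeq\nabla_x(U)$ for a lattice $U$, which is projective over $N_{I_x}$ by Lemma~\ref{lem:lattices}.
By Lemma~\ref{lem:free}, $\nabla_x(U)$ is a summand of $\Fr(Y)$ for some $Y\in\cC$.
The map $\Omega\to\Fr(M)$ splits in $\cC$.
So by Lemma~\ref{lem:adjoint}, the morphism $\Omega\to\Omega_A/\Omega_{A'}$ induced by $\varphi$ extends to $\Fr(M)$.
By Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:regular}(3), this extension lifts to $\psi\colon\Fr(M)\to\Omega_A$.
Now $\varphi-\psi|_\Omega$ has image in $\Omega_{A'}$, and the inductive hypothesis applies.
\end{proof}

Let $M\in\Sb{I}{J}$ and $M'\in\Sb{J}{L}$.
The convolution is the $(N_I,N_L)$-bimodule $M\otimes_{N_J}M'$, whose $y$-component is the image of $(M\otimes M')_Q^y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
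By Proposition~\ref{prop:splitting}, the map $M\otimes N_J\to M$ has a section $i$ in $\Sb{\emptyset}{J}$.
Therefore $M\otimes_{N_J}M'$ is the image of the idempotent
\[
M\otimes M'\xrightarrow{i\otimes\id}M\otimes N_J\otimes M'\to M\otimes M',
\]
where the second arrow is the action on $M'$.
This idempotent is a morphism in $\cS$, so $M\otimes_{N_J}M'\in\Sb{I}{L}$.
An exact sequence in $\Sb{I}{J}$ splits in $\Sb{\emptyset}{J}$, again by Proposition~\ref{prop:splitting}.
Hence its tensor product with $M'$ splits in $\cS$.
The same holds for the other variable.
The associativity and unit constraints are the usual ones for bimodules, the unit objects being the $N_I$.
The remaining claims are in Proposition~\ref{prop:frobenius}.
\end{proof}

\subsection{Hecke algebras}
Let $M\in\Sb{I}{J}$.
The group actions show that $\grk(M^w)$ depends only on the double coset of $w$.
So we can define
\[
\chb{I}{J}(M)=v^{-\ell_J}\ch(M)=\sum_xv^{-\ell_J-\ell(x_+)}\grk(M^{x_+})\,\Hx{x}\in\Hb{I}{J}.
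\]
This is additive on exact sequences.
It is $\Z[v,v^{-1}]$-linear if we set $v[M]=[M(1)]$.

The next lemma is Theorem~\ref{thm:main}(3).
Its proof follows the idea of reduced translation sequences in \cite{Wil}.

\begin{lem}\label{lem:Cx}
For each double coset $x$ there is an indecomposable $C_x\in\Sb{I}{J}$ whose character lies in \eqref{eq:triangular}.
\end{lem}
\begin{proof}
It suffices to find an object $C$ which is supported in $\{w\mid w\le x_+\}$ and has rank one at the elements of $x$, since then a shift of a summand of $C$ will do.
We use induction on $\ell(x_+)$, for all $J$ at once.
The set $J'=\{s\in S\mid x_+s<x_+\}$ is finitary and contains $J$, and $x_+$ is the longest element of $W_Ix_+W_{J'}$.
Since we can restrict from $N_{J'}$ to $N_J$, we may assume $J=J'$.
Put $z=x_-$ and $L=J\cap z^{-1}Iz$.

Suppose that $L=J$.
Then $x_+=w_Iz$ and the lengths add.
So every right descent of $z$ is a right descent of $x_+$, and hence lies in $J$.
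As $z$ is minimal in $x$, this forces $z=1$.
Thus $J\subset I$, and we take $C=N_I$.

Suppose that $L\ne J$.
The longest element $w_Iz$ of $W_IzW_L=W_Iz$ is shorter than $x_+$.
Let $C'\in\Sb{I}{L}$ be the object which the inductive hypothesis gives for this coset, and put $C=C'\otimes_{N_L}N_J$.
Then $C_Q=\bigoplus_dC'_Q\otimes d$, where $d$ runs through representatives of $W_L\backslash W_J$.
So $C$ is supported in $\{w\mid w\le x_+\}$.
If $zd^{-1}\le w_Iz$, then the shortest element of $W_Izd^{-1}$ is at most $z$ and lies in $x$, so it is $z$.
This means that $d\in W_J\cap z^{-1}W_Iz=W_L$.
Hence $C$ has rank one at $z$.
\end{proof}

The characters of the $C_x$ form a basis of $\Hb{I}{J}$.
So $\chb{I}{J}$ is an isomorphism on $K_0$ provided that the classes $[C_x]$ generate.
The difficulty is that the subquotients in Proposition~\ref{prop:flag} are not objects of $\Sb{I}{J}$.
We handle this by the argument of Grothendieck's resolution theorem \cite[Chapter~II, \S7]{Wei}.

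\begin{prop}\label{prop:K0}
The classes $[C_x]$ generate $K_0(\Sb{I}{J})$ over $\Z[v,v^{-1}]$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the category of projective objects of $\Sb{I}{J}$, and $\mathcal A$ the abelian category of contravariant additive functors from $\mathcal P$ to abelian groups.
For $X\in\Cb{I}{J}$ put $h(X)=\Hom(-,X)|_{\mathcal P}$.
If $P\in\mathcal P$ then $h(P)$ is projective in $\mathcal A$.
By Lemma~\ref{lem:adjoint}, $h$ makes a sequence exact if and only if $\Hom_\cC(B,-)$ does so for all $B\in\cS$.
In particular, a short sequence in $\Sb{I}{J}$ is exact if and only if its image under $h$ is.

Every object of $\Sb{I}{J}$ has a projective presentation, so $h$ is fully faithful on $\Sb{I}{J}$.
Its essential image is closed under extensions.
Indeed, take an exact sequence $0\to\Omega\to P\to M\to0$ with $P\in\mathcal P$.
An extension of $h(M)$ by $h(M')$ is the push-out of the image of this sequence along some $h(\Omega)\to h(M')$, and this push-out can be formed in $\Sb{I}{J}$.

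Let $\mathcal F$ be the class of $X\in\mathcal A$ which admit an exact sequence
\[
0\to h(M)\to h(P_{n-1})\to\dots\to h(P_0)\to X\to0,\qquad P_i\in\mathcal P,\quad M\in\Sb{I}{J}.
\]
For such $X$ put $\chi(X)=\sum_{i<n}(-1)^i[P_i]+(-1)^n[M]\in K_0(\Sb{I}{J})$.
We can increase $n$ without changing this sum.
So $\chi(X)$ is well defined by Schanuel's lemma, and $\chi(h(M))=[M]$.
Let $0\to X'\to X\to X''\to0$ be exact in $\mathcal A$.
\begin{itemize}
\item If $X',X''\in\mathcal F$, then $X\in\mathcal F$ and $\chi(X)=\chi(X')+\chi(X'')$.
This follows from the horseshoe lemma and the closure under extensions.
\item If $X',X\in\mathcal F$, then $X''\in\mathcal F$.
Indeed, choose $0\to X_1\to h(P_0)\to X\to0$ with $X_1\in\mathcal F$.
The kernel of $h(P_0)\to X''$ is an extension of $X'$ by $X_1$, so it lies in $\mathcal F$.
\end{itemize}

Let $M\in\Sb{I}{J}$ and let $A$ be admissible.
By Propositions~\ref{prop:regular}(3) and~\ref{prop:flag}, the functor $h(M_A)$ has a finite filtration with quotients $h(\nabla_y(U_y(M)))$ for $y\subset A$.
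By Lemmas~\ref{lem:lattices}(1) and~\ref{lem:exact}, this can be refined to a filtration whose quotients are of the form $h(\nabla_y(R(k)))$ with $y\subset A$.

The lattice $U_x(C_x)$ has rank one, so it is a shift of $R$.
Hence for each $k$ there are $k'$ and an exact sequence
\[
0\to h(C_x(k')_{A'})\to h(C_x(k'))\to h(\nabla_x(R(k)))\to0,
\]
where $A'$ is the union of the cosets smaller than $x$.
By induction on $x$, we conclude that $h(\nabla_x(R(k)))$ lies in $\mathcal F$ and that its image under $\chi$ lies in the span of the $[C_y]$.
Taking $A$ to contain the support of $M$, we see that $[M]$ lies in this span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
It remains to treat the convolution.
Let $M\in\Sb{I}{J}$ and $M'\in\Sb{J}{L}$.
By Proposition~\ref{prop:splitting} and what we have just proved, objects of $\Sb{\emptyset}{J}$ are determined by their characters.
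We have $\ch(M\otimes N_J)=v^{\ell_J}\pi_J\ch(M)$ and $v^{\ell_J}\pi_J=\sum_{w\in W_J}v^{2\ell(w)}$.
Hence $M\otimes N_J\simeq\bigoplus_{w\in W_J}M(2\ell(w))$ in $\Sb{\emptyset}{J}$.
Applying $-\otimes_{N_J}M'$ and taking characters, we obtain
\[
\ch(M)\ch(M')=v^{\ell_J}\pi_J\,\ch(M\otimes_{N_J}M').
\]
This is the required formula.
\end{proof}

\subsection{Indecomposable objects}
\begin{proof}[Proof of Theorem~\ref{thm:split}]
Proposition~\ref{prop:splitting} gives (a)$\Rightarrow$(b) and the last sentence of the theorem.
Theorem~\ref{thm:main}(2) gives (b)$\Rightarrow$(c).

Assume (c).
The classes of indecomposable objects form a $\Z$-basis of $[\Sb{I}{J}]$, and the classes of the $C_x(k)$ already form such a basis.
Hence (d) holds with $\Bb{I}{J}(x)=C_x$.

Assume (d).
Then $\Fr(B(x_-))$ is a direct sum of shifts of objects $\Bb{I}{J}(y)$ with $y\le x$.
The additive functor $U_x$ kills these for $y<x$, and sends $\Bb{I}{J}(x)$ to a shift of $R$.
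By Lemma~\ref{lem:free}, $N_{I_x}$ is therefore a direct sum of shifts of $R$.
So (a) holds by Lemma~\ref{lem:lattices}(2).

Finally, assume that the conditions hold and put $M=\Bb{I}{J}(x)$.
In $\cS$ we have $M\simeq B(x_+)(\ell_J)\oplus M_1$ for some $M_1$.
Since $M$ has rank one on $x$ and the support of $B(x_+)$ contains $x$, the support of $M_1$ does not meet $x$.
By (c), comparing characters shows that $\Fr(M)$ is a direct sum of shifts of $M$.
Hence so is its summand $\Fr(M_1)$.
But the support of $\Fr(M_1)$ does not meet $x$, so $M_1=0$.
\end{proof}

\subsection{Comparison}
By Lemma~\ref{lem:lattices}(3), the hypotheses of the next proposition are equivalent to those of \cite{A24}.
We write $R^I=R^{W_I}$.

\begin{prop}\label{prop:comparison}
Assume that the simple coroots are surjective and that $I,J$ are Demazure surjective.
Then $M\mapsto R\otimes_{R^I}M\otimes_{R^J}R(\ell_I+\ell_J)$ is an equivalence from the category of singular Soergel bimodules of \cite{A24} to $\Sb{I}{J}$, and it preserves characters.
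\end{prop}
\begin{proof}
By \cite[Theorem~2.56]{A24}, the functor $M\mapsto R\otimes_{R^I}M\otimes_{R^J}R$ is an equivalence onto the following category.
Its objects are the $X\in\cS$ with commuting semilinear actions of $W_I$ on the left and $W_J$ on the right, such that $uX_Q^yw=X_Q^{uyw}$ and
\begin{equation}\label{eq:descent}
R\otimes_{R^I}X^{W_I\times W_J}\otimes_{R^J}R\xrightarrow{\sim}X.
\end{equation}
Twisting the right action by the sign character makes $X_Q$ a $(Q_I,Q_J)$-bimodule.
In terms of the untwisted actions, $\partial_s$ acts by $m\mapsto\alpha_s^{-1}(m-sm)$ on the left and by $m\mapsto(m-ms)\alpha_s^{-1}$ on the right.
If \eqref{eq:descent} holds, these operators preserve $X$.
Conversely, if they preserve $X$, then Lemma~\ref{lem:lattices}(3) gives $X=R\otimes_{R^I}X^{W_I}$ and $X=X^{W_J}\otimes_{R^J}R$.
Since $R$ is free over $R^J$ \cite[Proposition~2.12]{A24}, we may take $W_I$-invariants in the second equality, and \eqref{eq:descent} follows.
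Lastly, $\ch(R\otimes_{R^I}M\otimes_{R^J}R)$ is $v^{-\ell_I}$ times the character of $M$, as computed in the proof of \cite[Theorem~2.54]{A24}.
\end{proof}

\section{Obstructions at torsion primes}
\subsection{Additive categorifications}
The idea is that an additive categorification forces $N_I$ to be a separable algebra in $\cS$.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
We write composition of $1$-morphisms as juxtaposition and put $N=N_I$.
By the Krull--Schmidt property, a $1$-morphism is determined by its class.
Choose $\Theta$ of class $v^{\ell_I}\uH_I\in\Hb{\emptyset}{I}$ and $\Theta'$ of class $\uH_I\in\Hb{I}{\emptyset}$.
Then $\Theta\Theta'$ has class $v^{\ell_I}\uH_I$, so we may identify it with $N$.
The class of $\Theta'\Theta$ is $\sum_{w\in W_I}v^{2\ell(w)}\uH_I$.
The identity $1$-morphism $1_I$ has class $\uH_I$, the unit of $\Hb{I}{I}$.
So there are $2$-morphisms $i\colon1_I\to\Theta'\Theta$ and $r\colon\Theta'\Theta\to1_I$ with $r\circ i=\id$.
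Put
\[
m=\Theta r\Theta'\colon N\otimes N\to N,\qquad d=\Theta i\Theta'\colon N\to N\otimes N.
\]
Then $m\circ d=\id$, and the interchange law gives
\[
(m\otimes\id)\circ(\id\otimes d)=d\circ m=(\id\otimes m)\circ(d\otimes\id).
\]

Comparing characters, we have $N\otimes N\simeq\bigoplus_{w\in W_I}N(2\ell(w))$ in $\cS$.
By Proposition~\ref{prop:NI}, $\Hom_\cS(N\otimes N,N)$ is therefore free of rank one over $\K$.
Both $m$ and the multiplication $\mu$ of $N$ are split epimorphisms, so both generate this module.
After rescaling we may assume $m=\mu$.
The identities above then say that $d$ is a section of $\mu\colon N\otimes_RN\to N$ as a map of $(N,N)$-bimodules.
Applying $-\otimes_NR$, we find that $N\to R$ splits as a map of left $N$-modules.
By Lemma~\ref{lem:lattices}(2), $I$ is Demazure surjective.
\end{proof}

\subsection{An example}
Let $S=\{s_0,\dots,s_7\}$, and consider the simply-laced Coxeter graph with edges
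\[
\{1,2\},\ \{2,3\},\ \{4,5\},\ \{5,6\},\ \{0,2\},\ \{0,5\},\ \{0,7\}.
\]
Let $\K=\FF_2$ and $V=\bigoplus_i\FF_2\alpha_i$, where $\langle\alpha_i^\vee,\alpha_j\rangle=1$ if $\{i,j\}$ is an edge and $0$ otherwise.
This is the reduction of the adjoint root datum, and all simple coroots are surjective.
We write $\partial_i=\partial_{s_i}$.
Put $I=S\setminus\{s_0\}$, which has type $A_3\times A_3\times A_1$, and $x=W_Is_0W_I$.
Then $K:=I_x=\{s_1,s_3,s_4,s_6\}$, and the only double coset smaller than $x$ is $W_I$.

By Theorem~\ref{thm:split} for the pairs $(I,\emptyset)$ and $(\emptyset,I)$, the object $B(x_+)$ has a left and a right $N_I$-module structure.
We first show that a bimodule structure would give a special presentation of an explicit $N_I$-module.

The element $\alpha_0$ commutes with $N_K$.
So on the $N_I$-lattice $G=N_I\otimes_{N_K}R$ we have an $N_I$-linear map
\[
e\colon G\to G,\qquad e(n\otimes1)=n\alpha_0\otimes1.
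\]
In the $R$-basis $\{\partial_u\otimes1\mid u\in D_x\}$ it is triangular with diagonal entries $u(\alpha_0)$, so it is injective.
Let $R_+\subset R$ be the ideal generated by $V$.
In what follows we ignore grading shifts.

\begin{lem}\label{lem:minimal}
Assume that $B(x_+)$ underlies an object $M\in\Sb{I}{I}$.
Then there is an exact sequence of $N_I$-modules $0\to T_1\to T_0\to G/eG\to0$ in which $T_0$ and $T_1$ are lattices and $T_1\subset R_+T_0$.
\end{lem}
\begin{proof}
For $X\in\Sb{I}{I}$ supported on $W_I\cup x$, define left $N_I$-modules
\[
T_1(X)=X_{W_I}\otimes_{N_I}R,\qquad T_0(X)=X^{W_I}\otimes_{N_I}R,
\]
and let $T(X)$ be the cokernel of $T_1(X)\to T_0(X)$.
A morphism $X\to X'$ in $\Sb{\emptyset}{I}$ induces an $R$-linear map $T(X)\to T(X')$.
This map is zero if the morphism has image in $X'_{W_I}$.
Hence it depends only on the induced map $X^x\to(X')^x$.

Consider the object
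\[
C=N_I\otimes_{N_K}N_{K\cup\{s_0\}}\otimes_{N_K}N_I\in\Sb{I}{I}.
\]
We have $N_{K\cup\{s_0\}}=N_K\oplus\partial_0N_K$.
Its intersection with $Q_K$ is $N_K$, and its projection to $Q_K$ is $\alpha_0^{-1}N_K$.
Since $N_I$ is free over $N_K$ on both sides, it follows that $C_{W_I}\simeq C^{W_I}\simeq N_I\otimes_{N_K}N_I$, and that the inclusion of the first in the second is multiplication by $\alpha_0$ in the middle.
So $T_1(C)\to T_0(C)$ is the map $e$, and $T(C)=G/eG$.
By Proposition~\ref{prop:flag} and Lemma~\ref{lem:generated}, $C_{W_I}$ is a sum of shifts of $N_I$ in $\Sb{\emptyset}{I}$, and hence so is $C^{W_I}$.

The total rank of $C$ on $x$ is $(\#W_I)^2/\#W_K=\#x$.
So $C$, like $M$, has rank one at each element of $x$.
By Proposition~\ref{prop:flag}, there is an isomorphism $\theta\colon M^x\simeq C^x$ in $\Cb{I}{I}$, after shifting $M$.
For $s\in I$ the subset $\{s\}$ is Demazure surjective, so $M$ is projective in $\Sb{\{s\}}{I}$ by Proposition~\ref{prop:splitting}.
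By Proposition~\ref{prop:regular}(3), $\theta$ lifts to a morphism $\varphi_s\colon M\to C$ in $\Sb{\{s\}}{I}$.
In the same way $\theta^{-1}$ lifts to $\psi\colon C\to M$ in $\Sb{\emptyset}{I}$.
All the $\varphi_s$ induce the same map $T(M)\to T(C)$, and $\psi$ induces its inverse.
This map commutes with $\partial_s$ for each $s\in I$.
Hence $T(M)\simeq G/eG$ as $N_I$-modules.

The endomorphism ring of $M$ in $\Sb{\emptyset}{I}$ is local, and $\psi\circ\varphi_s$ induces the identity on $M^x$.
So $\psi\circ\varphi_s$ is invertible, and $M$ is a summand of $C$ in $\Sb{\emptyset}{I}$.
Therefore $M_{W_I}$ and $M^{W_I}$ are sums of shifts of $N_I$ in this category, the $T_i(M)$ are lattices, and $T_1(M)\to T_0(M)$ is injective.
The graded endomorphism ring of $N_I$ in $\Sb{\emptyset}{I}$ is $N_I\cap Q=R$.
So $M_{W_I}\to M^{W_I}$ is given by a matrix over $R$, which is also the matrix of $T_1(M)\to T_0(M)$.
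This map factors through $M$.
If one of the entries were a unit, then $N_I$ would be a summand of $M$ up to shift.
This is impossible, since $M$ is indecomposable and its support contains $x$.
Hence all entries lie in $R_+$.
\end{proof}

\subsection{The obstruction}
For an $N_I$-module $T$ put $\overline T=T/R_+T$.
On $V$ we have $\alpha_1^\vee=\alpha_3^\vee$ and $\alpha_4^\vee=\alpha_6^\vee$.
By \eqref{eq:leibniz}, the elements
\[
\Phi=\partial_1+\partial_3,\qquad\Phi'=\partial_4+\partial_6
\]
therefore preserve $R_+T$.
So they define commuting operators on $\overline T$, functorial in $T$.
These are an elementary analogue of the coaction of the Chow ring of a group studied in \cite{PS}.
From now on, $e$ denotes the induced operator on $\overline G$.

\begin{lem}\label{lem:massey}
Assume that a sequence as in Lemma~\ref{lem:minimal} exists.
If $a,b\in\overline G$ satisfy $\Phi a=0$ and $\Phi'a=eb$, then $\Phi b\in\Phi(\Ker e)+\Phi'(\Ker e)$.
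\end{lem}
\begin{proof}
Let $Y$ be the fiber product of $T_0$ and $G$ over $G/eG$.
We have exact sequences of $N_I$-modules
\[
0\to T_1\to Y\xrightarrow{q}G\to0,\qquad0\to G\xrightarrow{j}Y\to T_0\to0,
\]
with $q\circ j=e$.
Both split over $R$, so they remain exact modulo $R_+$.
The composition $\overline{T_1}\to\overline Y\to\overline{T_0}$ is zero.
Hence the kernel of $q\colon\overline Y\to\overline G$ lies in $j(\overline G)$, and so it is equal to $j(\Ker e)$.
Lift $a$ to $\hat a\in\overline Y$.
Then $\Phi\hat a=j(k)$ and $\Phi'\hat a=j(b+k')$ for some $k,k'\in\Ker e$.
Since $\Phi$ and $\Phi'$ commute and $j$ is injective, we get $\Phi'k=\Phi b+\Phi k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemmas~\ref{lem:minimal} and~\ref{lem:massey}, it suffices to find $a,b\in\overline G$ which violate the conclusion of the latter.

The space $\overline G$ has the basis $\{\partial_u\mid u\in D_x\}$, and the image of $\partial_u$ in $\overline G$ is zero for $u\in W_I\setminus D_x$.
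It is the tensor product of three spaces, one for each component of $I$.
By \eqref{eq:leibniz},
\[
e(\partial_{i_1}\cdots\partial_{i_l})=\sum_{r=1}^l\langle\alpha_{i_r}^\vee,s_{i_{r+1}}\cdots s_{i_l}(\alpha_0)\rangle\,\partial_{i_1}\cdots\widehat{\partial_{i_r}}\cdots\partial_{i_l}.
\]
Thus $e=t_1+t_2+t_3$, where $t_i$ acts on the $i$-th tensor factor.

The first factor has the basis $1$, $\partial_2$, $\partial_1\partial_2$, $\partial_3\partial_2$, $\partial_1\partial_3\partial_2$, $\partial_2\partial_1\partial_3\partial_2$.
For these words all the pairings in the formula are equal to $1$.
So $t_1$ acts by
\[
\xi:=\partial_2\partial_1\partial_3\partial_2\mapsto\partial_1\partial_3\partial_2\mapsto(\partial_1+\partial_3)\partial_2\mapsto0,\qquad
\eta:=\partial_1\partial_2\mapsto\partial_2\mapsto1\mapsto0.
\]
Hence this factor is free over $\FF_2[t_1]/(t_1^3)$ with basis $\xi,\eta$.
The operator $\Phi$ acts only on this factor.
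It commutes with $t_1$, and it satisfies $\Phi\xi=0$ and $\Phi\eta=t_1\xi$.
In the same way, the second factor is free over $\FF_2[t_2]/(t_2^3)$ with a basis $\xi',\eta'$ such that $\Phi'\xi'=0$ and $\Phi'\eta'=t_2\xi'$.
The third factor has the basis $\partial_7,1$, and is free of rank one over $\FF_2[t_3]/(t_3^2)$.

Consequently $\overline G$ is a free module over
\[
\Lambda=\FF_2[t_1,t_2,t_3]/(t_1^3,t_2^3,t_3^2)
\]
with basis $\xi\xi',\eta\xi',\xi\eta',\eta\eta'$, where we omit the generator of the third factor.
The operators $\Phi$ and $\Phi'$ are $\Lambda$-linear.
Put
\[
a=t_1^2\,\eta\eta',\qquad b=et_2\,\eta\xi'.
\]
Since $e^2=t_1^2+t_2^2$ in $\Lambda$, we have $\Phi a=t_1^3\,\xi\eta'=0$ and $\Phi'a=t_1^2t_2\,\eta\xi'=eb$.
Moreover $\Phi b=et_1t_2\,\xi\xi'$.
The coefficient of $\xi\xi'$ in any element of $\Phi(\Ker e)+\Phi'(\Ker e)$ lies in $t_1\Ann_\Lambda(e)+t_2\Ann_\Lambda(e)$.

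Grade $\Lambda$ by $\deg t_i=1$.
In degrees $0,1,2,3$, the dimensions of $\Lambda$ are $1,3,5,5$, and those of
\[
\Lambda/e\Lambda=\FF_2[t_1,t_2]/(t_1^3,t_2^3,t_1^2+t_2^2)
\]
are $1,2,2,0$.
So multiplication by $e$ is injective in degrees at most $2$.
Therefore $t_1\Ann_\Lambda(e)+t_2\Ann_\Lambda(e)$ is concentrated in degrees at least $4$.
But $et_1t_2=t_1^2t_2+t_1t_2^2+t_1t_2t_3$ is a non-zero element of degree $3$.
Hence $\Phi b\notin\Phi(\Ker e)+\Phi'(\Ker e)$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A21} N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. \textbf{157} (2021), 2133--2159.
\bibitem{AHom} N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules}, arXiv:2012.09414.
\bibitem{A23} N.~Abe, \emph{On one-sided singular Soergel bimodules}, J. Algebra \textbf{633} (2023), 722--753.
\bibitem{A24} N.~Abe, \emph{Singular Soergel bimodules for realizations}, arXiv:2401.04994.
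\bibitem{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.
\bibitem{EKLP} B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo, \emph{Demazure operators for double cosets}, arXiv:2307.15021.
\bibitem{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.
\bibitem{EWloc} B.~Elias and G.~Williamson, \emph{Localized calculus for the Hecke category}, arXiv:2011.05432.
\bibitem{Fell} T.~Fell, \emph{The diagrammatic spherical category}, arXiv:2512.24541.
\bibitem{Hazi} A.~Hazi, \emph{Some remarks on realizations defining diagrammatic Hecke categories}, arXiv:2608.02187.
\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.
\bibitem{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.
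\bibitem{Lon} G.~Lonergan, \emph{A remark on descent for Coxeter groups}, arXiv:1707.01156.
\bibitem{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz and D.~Tubbenhauer, \emph{Simple transitive $2$-representations via (co)algebra $1$-morphisms}, Indiana Univ. Math. J. \textbf{68} (2019), 1--33.
\bibitem{NPSZ} A.~Neshitov, V.~Petrov, N.~Semenov and K.~Zainoulline, \emph{Motivic decompositions of twisted flag varieties and representations of Hecke-type algebras}, arXiv:1505.07083.
\bibitem{PS} V.~Petrov and N.~Semenov, \emph{Hopf-theoretic approach to motives of twisted flag varieties}, arXiv:1908.08770.
\bibitem{Soe} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.
\bibitem{Wei} C.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics, vol.~145, Amer. Math. Soc., 2013.
\bibitem{Wil} G.~Williamson, \emph{Singular Soergel bimodules}, Int. Math. Res. Not. IMRN (2011), no.~20, 4555--4632.
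\end{thebibliography}
\end{document}
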